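\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[most]{tcolorbox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\protocol}[2]{\begin{tcolorbox}[breakable,colback=black!4]\small
\begin{center}\textbf{#1}\end{center}#2\end{tcolorbox}}

\begin{document}

\title{The Optimal Error Resilience of Interactive Coding\\ with Feedback and Adaptive Termination is $4/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An interactive coding scheme turns a two-party protocol into one that survives adversarial errors. Over a channel with noiseless feedback, schemes of fixed length tolerate any fraction of errors below $\frac13$, and no more~\cite{EGH16}. Gupta and Zhang~\cite{GZ23} showed that if the parties may also choose when to stop, then exchanging their inputs is possible at any error rate below $\frac12$. They asked whether arbitrary protocols can be simulated at such error rates with constant overhead.

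We show that they cannot, and we determine the length that is needed at every error rate. For any fixed alphabet with at least three symbols, there is a sharp transition at $\frac49$.

\begin{itemize}
\item At every error rate below $\frac49$, every $n$-bit protocol has a deterministic, polynomial-time simulation of length $O(n)$. The best previous error rate with constant overhead was $\frac13$.
\item At every error rate from $\frac49$ up to, but excluding, $\frac12$, the optimal length is $2^{\Theta(\sqrt n)}$.
\end{itemize}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A central question of interactive coding~\cite{Sch96} is how much adversarial noise a conversation can survive when its length may grow only by a constant factor. With a fixed length and a fixed order of speaking, the answer over large alphabets is $\frac14$~\cite{BR11}. More is possible if the parties can adapt the order of speaking or the length to the noise~\cite{GHS14,AGS16}.

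Adaptivity is most natural on a channel with \emph{feedback}, where the sender always learns which symbol was received. The parties then share a transcript, from which they can agree on who speaks next and on when to stop. Errors are counted as a fraction of the rounds that actually take place. Gupta and Zhang~\cite{GZ23} introduced this \emph{adaptive feedback model} and proved that \emph{message exchange}, in which each party must learn the other's input, tolerates a $\frac12-\epsilon$ fraction of errors over a ternary alphabet.

Message exchange simulates any protocol, but possibly at exponential cost. With constant overhead, the best known resilience remained the $\frac13-\epsilon$ of Efremenko, Gelles and Haeupler~\cite{EGH16}. Open Problem~1.8 of~\cite{GZ23} asks whether $\frac12-\epsilon$ is attainable.

\subsection{Our Results}

The threshold is neither $\frac13$ nor $\frac12$. Our first result is a construction.

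\begin{theorem}\label{thm:linear}
For every $\epsilon>0$, every $n$-bit protocol has a simulation in the adaptive feedback model over a ternary alphabet that has length $2^{O(1/\epsilon)}n$ and is resilient to a $\frac49-\epsilon$ fraction of errors. For fixed $\epsilon$, it runs in deterministic polynomial time given oracle access to the protocol.
\end{theorem}

At $\frac49$ itself, no alphabet of reasonable size permits even polynomial overhead.

\begin{theorem}\label{thm:lower}
Let $\frac49\le\alpha<\frac12$, $\gamma=1-2\alpha$ and $n\ge600\log(1/\gamma)$. There is an $n$-bit protocol such that every simulation $\pi$ of it in the adaptive feedback model, over any alphabet $\Sigma$, that is resilient to an $\alpha$ fraction of errors satisfies
\[
|\pi|\cdot\log|\Sigma|\ \ge\ 2^{\Omega(\sqrt{n\log(1/\gamma)})}.
\]
\end{theorem}

This bound is tight up to the constant in the exponent, in both $n$ and $\gamma$.

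\begin{theorem}\label{thm:subexp}
For $\alpha,\gamma,n$ as in Theorem~\ref{thm:lower}, every $n$-bit protocol has a simulation in the adaptive feedback model over a ternary alphabet that has length $2^{O(\sqrt{n\log(1/\gamma)})}$ and is resilient to an $\alpha$ fraction of errors.
\end{theorem}

\subsection{Summary of Results}

Together with earlier work, these theorems describe the model for every fixed alphabet and every fixed error rate $\alpha$.

\begin{figure}[h!]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Alphabet} & \textbf{Error rate} & \textbf{Optimal length} & \textbf{Reference}\\
\midrule
Binary & $\alpha<\frac13$ & $\Theta(n)$ & \cite{EGH16}\\ \addlinespace
Binary & $\alpha\ge\frac13$ & impossible & \cite{GZ23}\\ \addlinespace
Ternary and larger & $\alpha<\frac49$ & $\Theta(n)$ & Theorem~\ref{thm:linear}\\ \addlinespace
Ternary and larger & $\frac49\le\alpha<\frac12$ & $2^{\Theta(\sqrt n)}$ & Theorems~\ref{thm:lower} and~\ref{thm:subexp}\\ \addlinespace
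Ternary and larger & $\alpha\ge\frac12$ & impossible & folklore\\
\bottomrule
\end{tabular}
\caption{Simulating a worst-case $n$-bit protocol in the adaptive feedback model}
\end{figure}

\subsection{Open Problems and Discussion}

Ghaffari, Haeupler and Sudan~\cite{GHS14} proposed, for eight settings without feedback, the \emph{invariability hypothesis}. It says in part that the maximal error rate is the same for message exchange as for general protocols, and the same for linear as for unbounded length. Our theorems show that both statements fail in the adaptive feedback model.

As in~\cite{GZ23}, all protocols here are deterministic. We prove nothing about the full termination and speaker termination models of that paper, which have no feedback.

\begin{open}
Does the threshold remain $\frac49$ for randomized simulations with vanishing failure probability?
\end{open}

\begin{open}
How fast must the overhead grow as the error rate approaches $\frac49$ from below?
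\end{open}

\subsection{Related Work}

\paragraph{Adaptivity.}
Agrawal, Gelles and Sahai~\cite{AGS16} first studied protocols of adaptive length. For an adaptive order of speaking without feedback, resilience $\frac7{24}-\epsilon$ is attainable with constant overhead~\cite{EKS20}, and the threshold for message exchange is $\frac5{16}$~\cite{EKS21}. See~\cite{Gel17} for a survey of the area.

\paragraph{Feedback.}
The closest works are~\cite{EGH16}, \cite{GZ23}, and that of Braverman, Efremenko, Gelles and Yitayew~\cite{BEGY19}. The last treats fixed-length protocols with a separate error budget in each direction. There too the tolerable noise depends on the overhead allowed.

\paragraph{Borrowed ideas.}
From~\cite{BEGY19} we take the idea of pointing, with a variable-length pointer, to one's last uncorrupted message. Each message is sent by the ternary rewinding procedure with padding from~\cite{GZ23}, which builds on~\cite{EGH16}. Lemma~\ref{lem:renew} is a density argument in the tradition of round elimination for pointer chasing~\cite{NW93}. The doubling schedule of our attack, and the constant $9$, are familiar from searching on a line~\cite{BN70,BCR93}.

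\subsection{Outline}

Section~\ref{sec:overview} explains the ideas. Section~\ref{sec:models} defines the model and a game on two trees. Section~\ref{sec:game} turns strategies for the game into coding schemes and analyzes a greedy strategy. Section~\ref{sec:49} proves Theorems~\ref{thm:linear} and~\ref{thm:lower}, and Section~\ref{sec:beyond} proves Theorem~\ref{thm:subexp}.

\section{Technical Overview}\label{sec:overview}

Given the received transcript, the \emph{advantage} of a pair of inputs is the number of rounds that agree with it minus the number that do not. After $t$ rounds, a pair is within the error budget $\alpha$ exactly when its advantage is at least $\gamma t$, where $\gamma=1-2\alpha$. Call such a pair \emph{alive}. The parties can stop when all alive pairs have the same output. The error rate $\frac49$ corresponds to $\gamma=\frac19$.

\subsection{The Impossibility Bound (Theorem~\ref{thm:lower})}

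Suppose the adversary, Eve, knows a large rectangle $X\times Y$ of inputs on which the output is undecided. For a while she delivers the most popular symbols, so that a subrectangle $X'\times Y'$ is heard without error. The parties may well learn the output on $X'\times Y'$. But they make almost no progress on $X'\times Y$ or on $X\times Y'$, because in each of these one party is never heard. Moreover, one of these two rectangles has lost no advantage, and Eve starts again from it.

While the new rectangle catches up, the two previous ones keep the parties from stopping. If the epochs double in length, this works exactly when $\gamma\le\frac19$. An epoch uses up $O(\log R)$ bits of the noiseless protocol, where $R$ is the length of the simulation, and there are $O(\log R)$ epochs. Hence $n=O(\log^2R)$.

\subsection{The Constant-Overhead Protocol (Theorem~\ref{thm:linear})}

Every message points to its sender's last uncorrupted message, so the received messages form two public trees. A pair of branches determines an output once the branches have interleaved $n$ times. It remains to choose the speakers, and we use two rules.

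The \emph{cautious} rule keeps the advantage of every undecided pair below $O(n)$, but may let several decided outputs stay alive. The \emph{greedy} rule eliminates all decided outputs but one, but may let an undecided pair come alive. We run the first rule and change to the second at a carefully chosen moment.

Let $W_t$ be the best advantage of any pair plus the best advantage of an undecided pair. Suppose the leading output was decided at time $s$. Its best rival on Alice's side and its best rival on Bob's side have total advantage at most about $W_s$ from then on. The greedy rule therefore brings both down to $W_s/2$.

We change rules at the first time $T$ when $W_t/t$ exceeds a slowly falling threshold $\rho$. The leader has then been gaining for $\rho T$ rounds, so $s\le(1-\rho)T$ and $W_s/2\le\rho(1-\rho)T/2\le T/8$. If $\gamma>\frac19$, rivals at this level die before time $9T/8$, and an undecided pair cannot come alive that soon. The main work is to handle pairs that were decided \emph{after} the leader.

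\subsection{The Protocol Beyond $4/9$ (Theorem~\ref{thm:subexp})}

Under the greedy rule alone, a branch that goes unheard while time grows by a factor $O(1/\gamma)$ can never come alive again. As a result, a protocol with $D$ messages is simulated with overhead $(1/\gamma)^{O(D)}$. Any $n$-bit protocol can be rewritten with $O(\sqrt n)$ messages of $2^{O(\sqrt n)}$ bits.

\section{Model Definitions}\label{sec:models}

\subsection{The Adaptive Feedback Model}

In an \emph{$n$-bit protocol} $\pi_0$, Alice and Bob hold inputs $x$ and $y$ and alternately send single bits, $n$ in all, with Alice first. We take $n$ to be even. Any deterministic protocol can be put in this form at the cost of a factor of two. Its transcript is $\pi_0(x,y)$. Logarithms are in base~$2$.

\begin{definition}[Adaptive Feedback Model~\cite{GZ23}]
In each round of a protocol $\pi$, one party sends a symbol of $\Sigma$. Eve may replace it by another symbol, and both parties learn the symbol received. The next speaker, and the decision to terminate, are functions of the received transcript. Each symbol sent, and each party's output, is a function of that party's input and the received transcript. The length $|\pi|$ is the largest possible number of rounds.

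We call $\pi$ a \emph{simulation of $\pi_0$ resilient to an $\alpha$ fraction of errors} if both parties output $\pi_0(x,y)$ in every execution that terminates after $R$ rounds with at most $\alpha R$ corruptions, for every $R$.
\end{definition}

The \emph{advantage} of an execution is the number of uncorrupted rounds minus the number of corrupted rounds. The condition above says that it is at least $(1-2\alpha)R$.

\subsection{The Two-Tree Game}

The game has two parameters, an even integer $D\ge2$ and a number $\gamma\in(0,1)$. There are two rooted trees, Alice's and Bob's, each initially a single root. In step $t=1,2,\dots$, a \emph{strategy} names a speaker, and Eve attaches a new leaf to any node of the speaker's tree. \emph{Time $t$} refers to the position after step $t$. We identify a node with the step that created it, and give both roots time $0$.

The \emph{chain} of a node $u$ is the path from the root to $u$. We write $u\succeq u'$ if $u'$ is on this chain, and $u^s$ for the last node on it of time at most $s$. A \emph{pair} $P=(u,v)$ consists of a node of Alice and a node of Bob. Its \emph{restriction} to time $s$ is $P^s=(u^s,v^s)$.

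\begin{definition}[Two-Tree Game]\leavevmode
\begin{itemize}
\item The \emph{value} of $P$ at time $t$ is $V_t(P)=2(\mathrm{depth}(u^t)+\mathrm{depth}(v^t))-t$. The pair is \emph{alive} at time $t$ if $V_t(P)\ge\gamma t$.
\item Put $w_0=0$. The $j$-th \emph{witness} $w_j$ of $P$ is the first node later than $w_{j-1}$ on the chain of $u$ if $j$ is odd, and on the chain of $v$ if $j$ is even, as long as such a node exists. The \emph{progress} $p(P)$ is the number of witnesses. The pair \emph{waits for} Alice if $p(P)$ is even, and for Bob otherwise.
\item The pair is \emph{complete} if $p(P)\ge D$. Complete pairs with the same first $D$ witnesses form a \emph{class}. The class has \emph{corner} $(w_{D-1},w_D)$ and is \emph{born} at time $w_D$.
\item The game \emph{ends} as soon as no pair is alive or all alive pairs lie in one class.
\end{itemize}
\end{definition}

The witnesses up to $w_j$ depend only on the parts of the two chains up to $w_{j-1}$ and $w_j$. So the pairs with prescribed first $j$ witnesses form a product set. In particular, the class with corner $(u_0,v_0)$ is $\{(u,v):u\succeq u_0,\ v\succeq v_0\}$.

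Two nodes of one tree are \emph{apart after $s$} if their chains share no node later than $s$. Each step creates only one node, which gives the following.

\medskip\noindent\textbf{Sum rule.} \emph{If $u,u'$ are apart after $s$ and $v,v'$ are apart after $s$, then $V_t(u,v)+V_t(u',v')$ is nonincreasing for $t\ge s$. It drops by $2$ in each step whose new node is on none of the four chains.}
\medskip

Call a pair \emph{active} if its progress is at most $D$. Restrictions of active pairs are active. Let $M_t$ be the largest value of a pair at time $t$, and $F_t$ the largest value of an active pair. A \emph{top pair} is one of value $M_t$; it consists of a deepest node of each tree.

\begin{lemma}\label{lem:rival}
Let $(u,v)$ lie in a class with corner $(u_0,v_0)$ born at time $s$. If $u'\not\succeq u_0$ and $v'\not\succeq v_0$, then for all $t\ge s$,
\[
V_t(u',v)+V_t(u,v')\le F_s+M_s .
\]
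\end{lemma}

\begin{proof}
Every node later than $s$ on the chain of $u$ descends from $u_0$, so $u,u'$ are apart after $s$. The same holds for $v,v'$. The left side equals $V_t(u,v)+V_t(u',v')$, which is at most $V_s(u,v)+V_s(u',v')$ by the sum rule. The pair $(u,v)^s$ has progress exactly $D$, so it is active.
\end{proof}

\section{Coding Schemes from the Two-Tree Game}\label{sec:game}

\subsection{Playing the Game over a Ternary Channel}

Fix a strategy that always ends the game with parameters $D,\gamma$ within $t_{\max}$ steps, and fix $0<\delta\le1-\gamma$. Let $\pi_0$ be a protocol with $D$ alternating messages of $\ell$ bits each.

\protocol{Protocol 1: Simulation from a Strategy}{
Let $K=\lceil4(\ell+1)/\delta\rceil$. The parties keep a public copy of the game. A node $w$ with parent $u$ carries a \emph{label} of $w-u$ entries of $\ell$ bits, indexed by the times $u,\dots,w-1$. The \emph{transcript} of a pair has, as its $j$-th message, entry $w_{j-1}$ of the label of $w_j$, for $j\le\min(p(P),D)$. Step $t$ of the game is played as follows.
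\begin{enumerate}
\item The strategy names the speaker. Let $u$ be the node created by the speaker's last correctly received message, or the speaker's root if there is none. Let $d=t-u$.
\item The speaker forms the message $m$, consisting of $1^{d-1}0$ followed by $d$ entries indexed by $u,\dots,t-1$. Suppose that $i$ is a node of the other tree, and that the pair formed by $u$ and $i$ is incomplete and waits for the speaker. Then entry $i$ is the speaker's next message in $\pi_0$ after that pair's transcript. All other entries are zero. Strings of this format form a prefix-free code.
\item A public string $z$ starts empty. In each round the speaker sends the next bit of $m0^\infty$ if $z$ is a prefix of $m0^\infty$, and sends $\leftarrow$ otherwise. A received bit is appended to $z$. A received $\leftarrow$ deletes the last bit of $z$, if there is one. This continues until $z$ consists of a codeword $m'$ followed by $|m'|+K$ further bits.
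\item Node $t$ is attached and labeled as $m'$ specifies. If $m'$ does not point to a node of the speaker's tree, node $t$ is attached to the root with an all-zero label.
\end{enumerate}
When the game ends, both parties output the transcript of the alive pairs, or anything if there are none. In any case they terminate after $\lfloor2Kt_{\max}/\delta\rfloor+1$ rounds.}

\begin{lemma}\label{lem:reduction}
Protocol 1 is a simulation of $\pi_0$ of length $O(\ell t_{\max}/\delta^2)$ that is resilient to a $\frac12(1-\gamma-\delta)$ fraction of errors.
\end{lemma}

\begin{proof}
The nodes created by correctly received messages form one chain in each tree. Call the pair of their endpoints the \emph{true pair} $P$.

We first check that the transcript of $P$ is a prefix of $\pi_0(x,y)$. Let $w_j$ be a witness of $P$ with $j\le D$, and let $u$ be its parent. Then $u\le w_{j-1}$, and the pair formed by $u$ and $w_{j-1}$ has exactly the witnesses $w_1,\dots,w_{j-1}$. So entry $w_{j-1}$ of the label of $w_j$ is the correct reply to the first $j-1$ messages.

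Next we bound the advantage. Within one step, let $c$ be the length of the longest common prefix of $z$ and $m0^\infty$, and let $\Phi=2c-|z|$. An uncorrupted round raises $\Phi$ by one, and a corrupted round lowers it by at most one. So the advantage gained in the step is at most $\Phi$. Throughout the step, $\Phi\le2|m|+K$. If the step ends with $m'\ne m$, then $c<|m'|$ because the code is prefix-free, and hence $\Phi\le-K$.

The numbers $d$ telescope along a chain. So in the first $t$ steps, the correctly received messages of one party have total length at most $(\ell+1)t$. After $t$ steps the advantage is therefore at most
\[
K\,V_t(P)+4(\ell+1)t\ \le\ K\,(V_t(P)+\delta t).
\]
The same count, with an unfinished step treated as correctly received, shows that the advantage never exceeds $2Kt_{\max}$. Thus Eve is over budget if the round limit is reached.

Otherwise the game ends after some number $t$ of steps and $R\ge Kt$ rounds. If Eve is within budget, the advantage is at least $(\gamma+\delta)Kt$, so $V_t(P)\ge\gamma t$. Then $P$ is alive and hence complete. All pairs in its class have the transcript $\pi_0(x,y)$.
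\end{proof}

\subsection{The Greedy Rule}

A \emph{dispute at level $j$}, for $1\le j\le D$, consists of two pairs $P,P'$, possibly equal, that share their first $j-1$ witnesses but do not share a $j$-th. It is Alice's dispute if $j$ is odd and Bob's if $j$ is even. Its \emph{strength} at time $t$ is $\min(V_t(P),V_t(P'))-3j$.

Let $a_t$ and $b_t$ be the largest strengths of Alice's and of Bob's disputes, with $b_0=-\infty$. All values at time $t$ have the parity of $t$, so $a_t\ne b_t$. The \emph{greedy rule} lets Alice speak in step $t+1$ if $a_t>b_t$, and Bob otherwise.

An incomplete pair is in dispute with itself, and pairs from different classes are in dispute with each other. So, until the game ends,
\begin{equation}\label{eq:lambda}
\max(a_t,b_t)\ge\lambda_t+1,\qquad\text{where }\lambda_t=\gamma t-3D-1.
\end{equation}

In a dispute of Alice between $(u,v)$ and $(u',v')$, the $j$-th witnesses depend only on $u$, $u'$ and $w_{j-1}$. We may therefore replace both $v$ and $v'$ by the deeper of the two without lowering the strength. So it suffices to consider Alice's disputes of the form $(u,v),(u',v)$, and symmetrically for Bob.

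\begin{lemma}\label{lem:dynamics}
Suppose that Alice speaks in step $t+1$. Then
\[
a_t-1\le a_{t+1}\le a_t+1,\qquad b_t-1\le b_{t+1}\le\max(b_t+1,\ a_t-2).
\]
If the new node is deeper than all earlier nodes of her tree, then $a_{t+1}=a_t-1$. The symmetric statements hold for Bob. Consequently, if steps $t$ and $t+1$ are greedy and have different speakers, then $|a_t-b_t|=1$.
\end{lemma}

\begin{proof}
Existing disputes persist and lose one unit of strength. Consider a dispute at level $j$ at time $t+1$, and restrict it to time $t$. Values change by at most one. The restriction is a dispute at level $j$, unless the new node is the shared witness $w_{j-1}$. In that case $j$ is even and the restriction is a dispute of Alice at level $j-1$. This proves the inequalities.

In a dispute $(u,v),(u',v)$ of Alice, the nodes $u$ and $u'$ cannot both be the new node, since the pairs would then share a $j$-th witness. Say $u'$ is not new. If $u$ is new and its parent was a deepest node, then the smaller value at time $t$ was $V_t(u',v)$, and this falls by one. Hence $a_{t+1}=a_t-1$.

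Finally, if Alice speaks in the greedy step $t$, then $b_{t-1}\le a_{t-1}-1$, and so $b_t\le a_{t-1}\le a_t+1$. The case of Bob is symmetric.
\end{proof}

\subsection{When the Greedy Rule Finishes}

Fix a time $\sigma$. Call a pair $P$ \emph{old} if $P^\sigma$ is complete, and \emph{young} otherwise. The old pairs are those in classes born by time $\sigma$. Fix also an integer $\mu\ge0$ such that
\begin{equation}\label{eq:mu}
F_s+M_s\le2\mu\qquad\text{for all }s\le\sigma.
\end{equation}
Then Lemma~\ref{lem:rival} gives the bound $2\mu$ for every class of old pairs.

\begin{lemma}\label{lem:oneside}
Let $t\ge\sigma$ and $\lambda>\mu$, and suppose that every pair with $V_t\ge\lambda$ is old. Let $(u^*,v^*)$ be a top pair. If $a_t\ge\lambda$, then some pair $(u,v^*)$ outside the class of $(u^*,v^*)$ has value at least $\lambda$. The symmetric statement holds for $b_t$, and $\min(a_t,b_t)<\lambda$.
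\end{lemma}

\begin{proof}
Let $(u,v),(u',v)$ be Alice's strongest dispute. These two pairs are old and lie in different classes. The top pair is old too; let its class have corner $(u_0,v_0)$. If $u\not\succeq u_0$ or $u'\not\succeq u_0$, we are done, since replacing $v$ by $v^*$ cannot lower a value.

Otherwise $v\not\succeq v_0$, so the class of $(u,v)$ is not that of the top pair. Let its corner be $(u_1,v_1)$. Then $u'\not\succeq u_1$. Also $v^*\not\succeq v_1$, as otherwise $(u,v^*)$ would lie in both classes. Lemma~\ref{lem:rival} gives $V_t(u',v)+V_t(u,v^*)\le2\mu$, a contradiction.

If both $a_t\ge\lambda$ and $b_t\ge\lambda$, the two pairs obtained contradict Lemma~\ref{lem:rival} for the class of the top pair.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $\sigma\le T\le T'$ be integers with $\gamma T'\ge\mu+7D$, and suppose that all steps after time $T$ are greedy. Assume~\eqref{eq:mu} and the following.
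\begin{enumerate}
\item[(a)] For $T\le t\le T'$, every young pair has $V_t<\lambda_t$.
\item[(b)] Let $v^*$ be a deepest node of Bob at time $T$. If $(u,v^*)$ is young, and $(u_1,v^*),(u_2,v^*)$ are old and in different classes, then
\[
V_T(u,v^*)+\min_iV_T(u_i,v^*)\le2\mu .
\]
The same holds with the trees exchanged.
\end{enumerate}
Then the game ends by time $2T'/\gamma+1$.
\end{lemma}

\begin{proof}
For $t\ge T'$ we have $\lambda_t\ge\mu+2D+3$. Call a time $t$ \emph{good} if the game has not ended and every young pair has $V_t<\lambda_t$.

\emph{Changes of speaker.} Suppose that $t_0>T$ is good and that steps $t_0$ and $t_0+1$ have different speakers. By~\eqref{eq:lambda} and Lemma~\ref{lem:dynamics}, both $a_{t_0}$ and $b_{t_0}$ are at least $\lambda_{t_0}$. Lemma~\ref{lem:oneside} with $\lambda=\max(\lambda_{t_0},\mu+1)$ then gives
\begin{equation}\label{eq:change}
\lambda_{t_0}\le\mu,\qquad\max(a_{t_0},b_{t_0})\le\mu+1.
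\end{equation}

\emph{Young pairs stay low.} Suppose that $t\ge T$ is the first time at which some young pair has $V_t\ge\lambda_t$. By (a), $t>T'$. Say Alice speaks in step $t$, and let $v^*$ be a deepest node of Bob. By Lemma~\ref{lem:oneside} at time $t-1$, there are old pairs $(u_1,v^*)$ and $(u_2,v^*)$ in different classes, each of value at least $\lambda_{t-1}$. Restricting the young pair to time $t-1$ gives a young pair $(u,v)$ of value at least $\lambda_{t-1}-1$.

We claim that $(u,v^*)$ is young. If not, let its class have corner $(u_0,v_0)$. Then $v\not\succeq v_0$, and $u_i\not\succeq u_0$ for some $i$. Lemma~\ref{lem:rival} gives $V_{t-1}(u_i,v^*)+V_{t-1}(u,v)\le2\mu$, which is false.

Whether a pair is old, and if so its class, is determined by its restriction to time $\sigma$. So $u$ is apart from each $u_i$ after $\sigma$. Let $t_0\ge T$ be the least time such that Alice speaks in all of the steps $t_0+1,\dots,t$. The node $v^*$ already exists at time $t_0$, so the sum rule applies from $t_0$ on and gives
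\[
V_{t_0}(u,v^*)+\min_iV_{t_0}(u_i,v^*)\ \ge\ 2\lambda_{t-1}-1\ >\ 2\mu+3D+1.
\]
If $t_0=T$, this contradicts (b). If $t_0>T$, then~\eqref{eq:change} applies. The first term is then below $\mu$. The second is at most $\mu+1+3D$, because the two old pairs are in dispute. This is again a contradiction.

\emph{Termination.} Every time from $T$ until the end of the game is therefore good. By~\eqref{eq:change}, all steps after time $T'$ have the same speaker, say Alice. If the game has not ended at time $t\ge T'$, Lemma~\ref{lem:oneside} gives old pairs $(u_1,v^*),(u_2,v^*)$ in different classes, each of value at least $\lambda_t$. The nodes $u_1,u_2$ are apart after $\sigma$. By the sum rule from time $T'$ on, $2\lambda_t\le2T'$. Hence $\gamma t\le T'+3D+1\le2T'$.
\end{proof}

\section{Error Resilience with Constant Overhead}\label{sec:49}

\subsection{The $4/9$ Construction}

Let $\gamma=\frac19+\epsilon$, where $0<\epsilon<\frac49$. Let $\eta<\frac12$ be a small constant multiple of $\epsilon$, to be fixed below, with $1/\eta$ an integer.

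The \emph{score} of an active pair $P$ at time $t$ is $V_t(P)-2p(P)$. Let $f^A_t$ and $f^B_t$ be the largest scores of active pairs waiting for Alice and for Bob, with $f^B_0=-\infty$. The \emph{cautious rule} lets Alice speak in step $t+1$ if $f^A_t\ge f^B_t$, and Bob otherwise. For $t\ge1$, put
\[
f_t=\tfrac12(f^A_t+f^B_t),\qquad W_t=M_t+f_t .
\]

\protocol{Protocol 2: Strategy for $\gamma>1/9$}{
Let $T_0=D/\eta$, \ $T_1=\lfloor T_0(9/2)^{1/\eta}\rfloor$, \ and $\theta(t)=T_0^{\eta}\,t^{1-\eta}$.
\begin{enumerate}
\item Follow the cautious rule until the first time $T\ge1$ at which $W_T>\theta(T)$ or $T=T_1$.
\item From then on, follow the greedy rule.
\end{enumerate}}

\begin{lemma}\label{lem:cautious}
For $1\le t\le T$ we have $f^B_t-f^A_t\in\{0,2\}$. In each of the steps $2,\dots,T$, the speaker's largest score falls by one, and one of two things happens.
\begin{itemize}
\item The listener's largest score rises by one and is attained by a pair containing the new node. Then $f$ is unchanged and the cautious rule changes the speaker. We call this step a \emph{switch}.
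\item The listener's largest score falls by one. Then $f$ falls by one and the rule keeps the speaker.
\end{itemize}
In particular, $f_t$ is nonincreasing and negative, and $f_t\le F_t\le f_t+2D+1$.
\end{lemma}

\begin{proof}
We have $f^A_1=f^B_1=-1$. In any later step, all existing pairs lose one. A pair containing the new node waits for the listener. Compare it with the pair containing the parent of that node, before the step. If the latter waited for the listener, the score has risen by one. If it waited for the speaker, a witness has been added and the score has fallen by one.

By induction, the speaker's maximum exceeded the listener's by at most two. So the listener's maximum rises by at most one. All scores at time $t$ have the parity of $t$, so this maximum changes by exactly $\pm1$. The remaining claims follow.
\end{proof}

Since $W_t<t\le\theta(t)$ for $t\le T_0$, we have $T_0\le T\le T_1$. Put $\rho=\theta(T)/T\in[\frac29,1]$. Write $A\lesssim B$ to mean $A\le B+O(\eta T)$ with an absolute implied constant. Note that $D\le\eta T$.

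The value $M_t$ changes by $\pm1$ in each step, so $W_t$ rises by at most one. The weighted AM--GM inequality gives $\theta(t)\le\rho t+\eta T$. Hence, for all $t\le T$,
\begin{equation}\label{eq:phase1}
F_t+M_t\le\theta(t)+O(D)\lesssim\rho t,\qquad F_T\lesssim F_t\lesssim0.
\end{equation}

\begin{lemma}\label{lem:record}
Suppose that $W_T>\theta(T)$. Then the top pair $P^*=(u^*,v^*)$ at time $T$ is unique and complete. Let its class have corner $(u_0,v_0)$ and be born at time $s$. There are active pairs $(u^*,v^\circ)$ and $(u^\circ,v^*)$, of value at least $F_T-O(D)$ at time $T$, such that $u^\circ$ is apart after $s$ from every $u\succeq u_0$, and $v^\circ$ is apart after $s$ from every $v\succeq v_0$.
\end{lemma}

\begin{proof}
As $\theta$ is increasing, $W_T>W_t$ for all $1\le t<T$. A switch changes $W$ by $\pm1$, and any other step changes it by $0$ or $-2$. So step $T$ is a switch in which $M$ rises.

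Let $T^-$ be the previous switch, which exists because $W_1=0$ and $W_T>2$. Then $W_{T^-}\ge W_{T-1}=W_T-1$. If $M$ fell in step $T^-$, we would have $W_{T^--1}\ge W_T$. So $M$ rises in step $T^-$ as well. One party speaks in step $T^-$, and the other in all of the steps $T^-+1,\dots,T$. Therefore the nodes $T^-$ and $T$ are the unique deepest nodes of the two trees.

At each of these two switches, the listener's largest score is attained by a pair containing the new node. The pair found at time $T^-$ still attains the largest score of its kind at time $T$, since its score and that maximum both fall by one in each step in between. We thus have an active pair $(u^*,v^\circ)$ waiting for Bob and an active pair $(u^\circ,v^*)$ waiting for Alice. Both have value at least $f_T-1\ge F_T-2D-2$.

The top pair is complete because $M_T>T_0>2D\ge F_T$. The pair $(u^*,v^\circ)$ has odd progress at most $D$, so it is incomplete. Thus $v^\circ\not\succeq v_0$, which gives the claim about $v^\circ$. If $u^\circ$ shared a node later than $s$ with some $u\succeq u_0$, then $(u^\circ,v^*)$ would have progress at least $D+1$ and would not be active.
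\end{proof}

\begin{lemma}\label{lem:transition}
There are $\sigma\le T$ and $\mu$ that satisfy~\eqref{eq:mu} and condition (b) of Lemma~\ref{lem:finish}, and have the following property. If $\nu$ is the maximum of $0$ and the values of the young pairs at time $T$, then
\[
\nu\lesssim T/9\qquad\text{and}\qquad\nu+8\mu\lesssim T.
\]
\end{lemma}

\begin{proof}
Once $\sigma$ is chosen, we take $\mu=\lceil\theta(\sigma)/2\rceil+cD$ for a large absolute integer constant $c$. By~\eqref{eq:phase1}, this satisfies~\eqref{eq:mu}, and $2\mu\lesssim\rho\sigma$.

First suppose that $W_T\le\theta(T)$. Then $T=T_1$ and $\theta(T)\le\frac29(T+1)$. Take $\sigma=T$. Young pairs at time $T$ are then active, so $\nu\lesssim0$, and the left side of (b) is at most $F_T+M_T\le2\mu$. Also $8\mu\lesssim8T/9$, as required.

From now on suppose that $W_T>\theta(T)$, so that $M_T\ge M_T+f_T>\rho T$ and $M_T+F_T>\rho T$. Use the notation of Lemma~\ref{lem:record}, and take
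\[
\sigma=\max\left(s,\ \left\lfloor\tfrac{2T}{9\rho}\right\rfloor\right).
\]
We will use the following observation twice. If $(u,v)^\tau$ is incomplete, then $(u^\tau,v)$ is active, since extending one chain adds at most one witness. So if the chain of $u$ has $k$ nodes in $(\tau,T]$, then
\begin{equation}\label{eq:k}
V_T(u,v)\le F_T+2k .
\end{equation}

\emph{Condition (b).} Let $u,u_1,u_2$ be as in (b). The pair $(u,v^*)$ is young, so $u\not\succeq u_0$. At least one of $u_1,u_2$, call it $u'$, also satisfies $u'\not\succeq u_0$. Let the chain of $u$ have $k$ nodes in $(\sigma,T]$. By~\eqref{eq:k},
\[
V_T(u,v^*)\le V_T(u^*,v^\circ)+2k+O(D).
\]
These $k$ nodes are on neither the chain of $u'$ nor that of $u^*$. The nodes $u',u^*$ are apart after $\sigma$, and so are $v^*,v^\circ$. By the sum rule,
\[
V_T(u',v^*)+V_T(u^*,v^\circ)\le M_\sigma+F_\sigma-2k .
\]
Adding the two inequalities gives $V_T(u,v^*)+V_T(u',v^*)\le M_\sigma+F_\sigma+O(D)\le2\mu$. The other half of (b) is symmetric, with $u^\circ$ in place of $v^\circ$.

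\emph{A strong young pair is costly.} We claim that for $\tau\in\{s,\sigma\}$,
\begin{equation}\label{eq:cost}
3\nu+\rho T\ \lesssim\ V_\tau(P^*)+F_\tau+T-\tau .
\end{equation}
With $0$ in place of $\nu$, this follows from $M_T\le V_\tau(P^*)+T-\tau$ and $F_T\lesssim F_\tau$. So assume that $\nu=V_T(P)$ for a young pair $P=(u,v)$. This pair is outside the class of $P^*$, and by symmetry we may assume $u\not\succeq u_0$.

If also $v\not\succeq v_0$, the sum rule for $P$ and $P^*$ gives $\nu+M_T\le F_\sigma+M_\sigma\lesssim\rho T$. Then $\nu\lesssim0$, and~\eqref{eq:cost} follows.

So let $v\succeq v_0$, and let the chain of $u$ have $k$ nodes in $(\tau,T]$. Then
\[
\nu\le F_T+2k,\qquad M_T+2k\le V_\tau(P^*)+T-\tau,\qquad\nu+F_T\lesssim2F_\tau .
\]
The first inequality is~\eqref{eq:k}. The second holds because the $k$ nodes are not on the chain of $u^*$. The third is the sum rule for $P$ and $(u^*,v^\circ)$, whose restrictions to time $\tau$ are active. Adding the first two and twice the third gives
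\[
3\nu+M_T+F_T\lesssim V_\tau(P^*)+4F_\tau+T-\tau.
\]
Since $F_\tau\lesssim0$ and $M_T+F_T>\rho T$, this proves~\eqref{eq:cost}.

\emph{Conclusion.} For $\tau=s$ we have $V_s(P^*)\le F_s\lesssim0$. For $\tau=\sigma$ we have $V_\sigma(P^*)+F_\sigma\lesssim\rho\sigma$. So~\eqref{eq:cost} yields
\begin{equation}\label{eq:two}
3\nu\lesssim(1-\rho)T-s\qquad\text{and}\qquad3\nu\lesssim(1-\rho)(T-\sigma).
\end{equation}
The second bound gives $\nu\lesssim T/9$, because
\[
(1-\rho)\Big(1-\frac2{9\rho}\Big)=\frac{11}9-\rho-\frac2{9\rho}\le\frac{11}9-\frac{2\sqrt2}3<\frac13 .
\]
If $\sigma\ne s$, then $8\mu\lesssim4\rho\sigma\le8T/9$, and we are done. If $\sigma=s$, the first bound in~\eqref{eq:two} gives
\[
\nu+8\mu\ \lesssim\ \nu+4\rho s\ \lesssim\ 4\rho(1-\rho)T+(1-12\rho)\nu\ \le\ T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that the game is still running at time $T$. Take $\sigma,\mu,\nu$ from Lemma~\ref{lem:transition}, and let $T'=\max(T,\,9(\mu+7D))$. Then $\gamma T'\ge\mu+7D$ and $T'=O(T)$.

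For $T\le t\le T'$, the two bounds of Lemma~\ref{lem:transition} give $\nu+\frac89t\lesssim T$. So every young pair satisfies
\[
V_t\le\nu+t-T\lesssim t/9 .
\]
If $\eta$ is a small enough multiple of $\epsilon$, this makes $V_t$ less than $\lambda_t=t/9+\epsilon t-3D-1$. Thus condition (a) holds. By Lemma~\ref{lem:finish}, the game ends within $O(T_1)=2^{O(1/\epsilon)}D$ steps.

Now apply Lemma~\ref{lem:reduction} with $D=n$, $\ell=1$ and $\delta=\epsilon$. The resilience is $\frac12(1-\frac19-2\epsilon)=\frac49-\epsilon$. Both rules can be evaluated by enumerating pairs and disputes, so the simulation runs in polynomial time.
\end{proof}

\subsection{Upper Bound on the Resilience of Short Simulations}

We now prove Theorem~\ref{thm:lower}. The argument does not use the game.

The hard protocol is pointer chasing on the complete $Q$-ary tree of depth $H$, where $Q=2^q$. Alice owns the internal nodes at even depths, and Bob those at odd depths. An input selects a child of every node that its holder owns, and the output is the leaf reached from the root. With dummy bits inserted, this is a $2qH$-bit protocol.

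Let $X$ be a set of inputs of one party and $z$ a node. Let $\dens_z(X)$ be the fraction, among all assignments to that party's nodes in the subtree of $z$, of those that are restrictions of members of $X$. Density cannot decrease when we pass from $z$ to a child. A rectangle $X\times Y$ is \emph{open at $z$} if all its pairs reach $z$, and $\dens_z(X),\dens_z(Y)\ge\frac14$.

\begin{lemma}\label{lem:renew}
Let $B\ge0$ and $Q\ge8(B+4)$. Suppose that all pairs in $X\times Y$ reach a node $z$ of depth at most $H-4$, and that $\dens_z(X)\ge2^{-B-2}$ and $\dens_z(Y)\ge\frac14$. Let $y^\circ$ be any input of Bob. Then $X\times Y$ has a subrectangle that is open at a node $z'$ at most three levels below $z$, where no pair $(x,y^\circ)$ reaches $z'$. In particular, $X\times Y$ contains two pairs with different outputs. The same holds with the parties exchanged.
\end{lemma}

\begin{proof}
We use two facts about a node $z$ and its children $c$.
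\begin{enumerate}
\item[(i)] If $S$ is a set of inputs of the owner of $z$, and $S_c$ is the subset selecting $c$, then the average of $\dens_c(S_c)$ over $c$ is at least $\dens_z(S)=:\delta$. So at least $\delta Q/2$ children have $\dens_c(S_c)\ge\delta/2$.
\item[(ii)] If $S$ is a set of inputs of the other party, then $\prod_c\dens_c(S)\ge\dens_z(S)$. So at most $\log(1/\dens_z(S))$ children have $\dens_c(S)<\frac12$.
\end{enumerate}
If Alice owns $z$, first use (i) to pass to a child, and to the members of $X$ selecting it, with no loss of density. We may thus assume that Bob owns $z$.

As $Q/8>B+3$, there is a child $c$, different from the one selected by $y^\circ$, with $\dens_c(Y_c)\ge\frac18$ and $\dens_c(X)\ge\frac12$. Alice owns $c$. As $Q/4>3$, the node $c$ has a child $z'$ with $\dens_{z'}(X_{z'})\ge\frac14$ and $\dens_{z'}(Y_c)\ge\frac12$. Then $X_{z'}\times Y_c$ is open at $z'$.

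Finally, $z'$ is not a leaf, and its owner's inputs select at least $Q/4\ge2$ different children of it.
\end{proof}

Fix a protocol $\pi$ and a received transcript. For a pair of inputs $(x,y)$, there is exactly one way for Eve to produce this transcript. The \emph{advantage} of the pair is the advantage of that execution. It is the sum of a term depending on $x$ and a term depending on $y$.

\begin{lemma}\label{lem:attack}
Let $r\ge2$ be an integer and $\gamma=\frac1{4r+1}$. Let $R=|\pi|$ and $B=R\log|\Sigma|$, and suppose that $Q\ge8(B+4)$ and $H\ge3\log_rR+7$. Then there is a complete received transcript of $\pi$, of some length $t$, for which two input pairs with different outputs both have advantage at least $\gamma t$.
\end{lemma}

\begin{proof}
We build the transcript round by round, and keep the stated property at every time $t$ until $\pi$ terminates.

\emph{The attack.} Epoch $i=0,1,\dots$ lasts $r^i$ rounds. It starts with a rectangle $X\times Y$ that is open at a node $z_i$. In epoch $0$ these are all inputs and the root. Discard inputs so that the members of $X$ have distinct restrictions to the subtree of $z_i$, without changing the density, and do the same for $Y$.

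During the epoch we keep sets $X'$ and $Y'$, initially $X$ and $Y$. In each round we deliver the symbol sent by the most members of the speaker's set, and shrink that set to those members. Both sets keep density at least $2^{-B-2}$ at $z_i$. So Lemma~\ref{lem:renew} applies at all times to $X'\times Y$ and to $X\times Y'$. Its depth condition holds because $z_i$ will have depth at most $3i$, and $i\le\log_rR+1$.

Suppose that Alice has spoken $a$ times and Bob $b$ times in the current epoch. Since the epoch began, the advantage has changed by at least
\begin{itemize}
\item $a+b$ for pairs in $X'\times Y'$,
\item $a-b$ for every pair whose first input is in $X'$,
\item $b-a$ for every pair whose second input is in $Y'$,
\item $-(a+b)$ for every pair.
\end{itemize}
At the end of the epoch, if $a\ge b$, choose any $y^\circ\in Y'$ and apply Lemma~\ref{lem:renew} to $X'\times Y$ and $y^\circ$. This gives the next rectangle and the node $z_{i+1}$. We call $y^\circ$ the \emph{rival} of the next epoch. If $a<b$, do the same with the parties exchanged.

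\emph{Invariants.} At the start of epoch $i\ge1$, let $g$ be the value of $|a-b|$ at the end of the previous epoch. Say the rival $y^\circ$ is Bob's; the other case is symmetric. The following hold.
\begin{enumerate}
\item All pairs in $X\times Y$ have advantage at least $g$.
\item All pairs $(x,y^\circ)$ with $x\in X$ have advantage at least $r^{i-1}$. They reach $z_{i-1}$ and miss $z_i$.
\item If $i\ge2$, some pair $G$ has advantage at least $r^{i-2}-g$ and misses $z_{i-1}$.
\end{enumerate}
The first two follow by induction from the list above. For $G$, take the rival of epoch $i-1$ together with any member of the other party's shrunken set at the end of that epoch.

\emph{Two outputs stay alive.} At time $0$ every pair has advantage $0$. At time $1$, one of $X'\times Y$ and $X\times Y'$ has advantage $1$ throughout and contains two outputs. Now consider the moment after $\tau=a+b\ge1$ rounds of epoch $i\ge1$. The time is $t\le2r^{i-1}+\tau$, and also $t\le2r^i$. The latter gives $\gamma t\le r^{i-1}/2$.

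The pairs in $X\times Y'$ have advantage at least $b-a$. If $b-a\ge\gamma t$, we are done by Lemma~\ref{lem:renew}. Otherwise, a pair $P=(x,y^\circ)$ with $x\in X'$ has advantage at least $r^{i-1}-(b-a)\ge\gamma t$. It remains to find a second pair.

Let $m=\max(\tau,\ r^{i-2}/2)$. Then $t\le(4r+1)m$, so $m\ge\gamma t$. There are two cases.
\begin{itemize}
\item If $g+\tau\ge r^{i-2}/2$, which always holds for $i=1$, then any pair in $X'\times Y'$ has advantage at least $m$. It reaches $z_i$, and $P$ does not.
\item Otherwise $G$ has advantage at least $r^{i-2}-g-\tau>r^{i-2}/2=m$. It misses $z_{i-1}$, and $P$ does not. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lfloor(1/\gamma-1)/4\rfloor$. Then $r\ge2$, $\frac1{4r+1}\ge\gamma$ and $\log r=\Theta(\log(1/\gamma))$. Take $q=\lfloor\frac14\sqrt{n\log r}\rfloor$ and $H=\lfloor n/(2q)\rfloor$, and pad the pointer chasing protocol to $n$ bits.

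Suppose that $\pi$ is a resilient simulation with $|\pi|\log|\Sigma|\le2^{q-4}$. Since $n\ge600\log r$, we have $q\ge6$, and so $Q\ge8(B+4)$. We also have
\[
H\ \ge\ 2\sqrt{n/\log r}-1\ \ge\ \tfrac34\sqrt{n/\log r}+7\ \ge\ 3\log_r|\pi|+7 .
\]
Lemma~\ref{lem:attack} therefore gives a transcript for which two pairs with different outputs are both within the error budget.

Let $(x^*,y^*)$ be a pair of largest advantage for this transcript, and let $(x,y)$ be any pair within budget. Since the advantage is additive, $(x,y^*)$ and $(x^*,y^*)$ are within budget too. Alice has the same view on $(x,y)$ and $(x,y^*)$, and Bob has the same view on $(x,y^*)$ and $(x^*,y^*)$. Resilience thus forces $\pi_0(x,y)=\pi_0(x^*,y^*)$ for every pair within budget. This is a contradiction, so $|\pi|\log|\Sigma|>2^{q-4}$.
\end{proof}

\section{Error Resilience Beyond $4/9$}\label{sec:beyond}

For $\gamma\le\frac19$ we use the greedy rule from the first step.

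\begin{lemma}\label{lem:greedy}
For every $\gamma\in(0,1)$, the greedy rule ends the game within $(2/\gamma)^{O(D)}$ steps.
\end{lemma}

\begin{proof}
Let $C=\lceil20/\gamma\rceil$ and $t_i=DC^i$. Put $\sigma=t_D$ and $T=t_{D+1}$, and suppose that the game has not ended at time $T$.

Fix a node $u$ of Alice, and define
\[
U_t=\max_vV_t(u,v),\qquad Z_t=\max(a_t-1,\ b_t),\qquad\Psi_t=U_t+Z_t .
\]
Then $\Psi_0<0$. By Lemma~\ref{lem:dynamics}, $Z$ rises by at most one in each step. So $\Psi$ can rise only in a step where $U$ rises, and there are two kinds of such steps.
\begin{itemize}
\item Bob speaks, and the new node is deeper than all earlier nodes of his tree. Then $b_t\ge a_t+1$ and $Z_t=b_t$. Lemma~\ref{lem:dynamics} gives $Z_{t+1}\le Z_t-1$, so $\Psi$ does not rise.
\item Alice speaks, and the new node is on the chain of $u$. Then $\Psi$ rises by at most $2$. If moreover $U_t\le Z_t$, every dispute containing the new node has strength at most $Z_t-2$, and every other dispute loses one. In that case $\Psi$ does not rise.
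\end{itemize}

Suppose that the chain of $u$ has no node in $(t_i,t_{i+1}]$, for some $i<D$. Then $\Psi_t\le2t_i$ up to time $t_{i+1}$. For $t_{i+1}\le t\le T$, inequality~\eqref{eq:lambda} gives $Z_t\ge\lambda_t\ge16t_i$. So $\Psi_t\le2t_i$ implies $U_t\le Z_t$, and by induction $\Psi_T\le2t_i$. The same argument applies to Bob's nodes, with $Z_t=\max(a_t,\ b_t-1)$.

If both chains of a pair have a node in each of the intervals $(t_i,t_{i+1}]$ for $0\le i<D$, then $w_j\le t_j$ for all $j\le D$, and the pair is old. Hence every young pair $P$ satisfies
\[
V_T(P)+\max(a_T,b_T)\le2t_{D-1}+1\le\sigma .
\]

We apply Lemma~\ref{lem:finish} with $T'=T$ and $\mu=2\sigma$. We have $\gamma T'\ge20\sigma\ge\mu+7D$. Condition~\eqref{eq:mu} holds because values at time $s$ are at most $s$. Condition (a) holds because $V_T(P)\le\sigma-\lambda_T<\lambda_T$. In condition (b), the two old pairs are in dispute, so the left side is at most $\sigma+3D\le2\mu$. The game therefore ends by time $2t_{D+1}/\gamma+1$.
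\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subexp}]
Let $k=\lceil\sqrt{n\log(1/\gamma)}\rceil$, and split the $n$ rounds of $\pi_0$ into blocks of at most $k$ rounds. For each block, Alice sends her move at every one of her positions that can arise within the block, which takes fewer than $2^k$ bits. Bob replies with the transcript of the block. After padding, this is a protocol with $D=2\lceil n/k\rceil$ messages of $\ell=2^k$ bits, and its transcript determines $\pi_0(x,y)$.

Apply Lemmas~\ref{lem:greedy} and~\ref{lem:reduction} with game parameter $\gamma/2$ and with $\delta=\gamma/2$. The resulting simulation has resilience $\frac12(1-\gamma)=\alpha$ and length
\[
2^{O(k+(n/k)\log(1/\gamma))}=2^{O(\sqrt{n\log(1/\gamma)})}. \qedhere
\]
\end{proof}

\begin{thebibliography}{BEGY19}

\bibitem[AGS16]{AGS16}
S.~Agrawal, R.~Gelles, and A.~Sahai. Adaptive protocols for interactive communication. In \emph{ISIT}, 2016. arXiv:1312.4182.

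\bibitem[BCR93]{BCR93}
R.~Baeza-Yates, J.~Culberson, and G.~Rawlins. Searching in the plane. \emph{Information and Computation}, 106(2), 1993.

\bibitem[BEGY19]{BEGY19}
M.~Braverman, K.~Efremenko, R.~Gelles, and M.~A. Yitayew. Optimal short-circuit resilient formulas. In \emph{CCC}, 2019. arXiv:1807.05014.

\bibitem[BN70]{BN70}
A.~Beck and D.~J. Newman. Yet more on the linear search problem. \emph{Israel Journal of Mathematics}, 8, 1970.

\bibitem[BR11]{BR11}
M.~Braverman and A.~Rao. Towards coding for maximum errors in interactive communication. In \emph{STOC}, 2011.

\bibitem[EGH16]{EGH16}
K.~Efremenko, R.~Gelles, and B.~Haeupler. Maximal noise in interactive communication over erasure channels and channels with feedback. \emph{IEEE Transactions on Information Theory}, 62(8), 2016.

\bibitem[EKS20]{EKS20}
K.~Efremenko, G.~Kol, and R.~R. Saxena. Interactive error resilience beyond 2/7. In \emph{STOC}, 2020.

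\bibitem[EKS21]{EKS21}
K.~Efremenko, G.~Kol, and R.~R. Saxena. Optimal error resilience of adaptive message exchange. ECCC TR21-060, 2021.

\bibitem[Gel17]{Gel17}
R.~Gelles. Coding for interactive communication: A survey. \emph{Foundations and Trends in Theoretical Computer Science}, 13, 2017.

\bibitem[GHS14]{GHS14}
M.~Ghaffari, B.~Haeupler, and M.~Sudan. Optimal error rates for interactive coding I: Adaptivity and other settings. In \emph{STOC}, 2014. Corrected version: arXiv:1312.1764.

\bibitem[GZ23]{GZ23}
M.~Gupta and R.~Y. Zhang. On interactive coding schemes with adaptive termination. arXiv:2309.04586, 2023.

\bibitem[NW93]{NW93}
N.~Nisan and A.~Wigderson. Rounds in communication complexity revisited. \emph{SIAM Journal on Computing}, 22(1), 1993.

\bibitem[Sch96]{Sch96}
L.~J. Schulman. Coding for interactive communication. \emph{IEEE Transactions on Information Theory}, 42(6), 1996.

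\end{thebibliography}

\end{document}
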